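\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Csum}{\mathcal{C}_{\text{sum}}}

\begin{document}
\title{Gaussian Interference Channels: A Short Proof of the Sum Capacity in the Low Interference Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the cross gains of a two-user Gaussian interference channel are small enough, its sum capacity is attained by treating interference as noise. We give a short proof of this theorem over the entire regime found by Annapureddy and Veeravalli, by Shang, Kramer and Chen, and by Motahari and Khandani. The proof rewrites the channel as a {\em noiseless} one in which each transmitter generates part of the noise. The converse then consists of a three-line entropy bound and the minimization of one quadratic. It uses no worst case noise lemma, entropy power inequality, single-letterization or concavity argument. The same rewriting shows that, for nonzero cross gains, the sum capacity does not grow when the two error probabilities are allowed any fixed sum below one.
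\end{abstract}

\section{Introduction}
The converse for Shannon's Gaussian channel \cite{Shannon} rests on one fact: a power constraint limits entropy. With two users in the same band this fact appears insufficient. The entropy of the interference enters each rate with a negative sign, and a power constraint does not bound it from below. How much more is needed to determine the sum capacity? We show that in the {\em low interference} regime no further extremal property of the Gaussian distribution is needed.

The capacity region is known under very strong \cite{Carleial} and strong \cite{HK,Sato81} interference, and Etkin, Tse and Wang \cite{ETW} found it to within one bit in general. Annapureddy and Veeravalli \cite{AV,ITA}, Shang, Kramer and Chen \cite{SKC}, and Motahari and Khandani \cite{MK} independently determined the sum capacity under low interference. Their proofs give side information to the receivers, show that Gaussian inputs are optimal for the enhanced channel, and then tune the side information until it is worthless for those inputs. The textbook treatment \cite[Ch.~6]{EK} follows this plan, as does recent work on discrete channels \cite{Qu}.

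We instead build both receiver noises from two independent Gaussian vectors and assign one vector to each transmitter. The channel becomes deterministic, of the type studied by El Gamal and Costa \cite{EC}. The entropy that we cannot control in the rate of one user then appears with the opposite sign in the rate of the other. The resulting converse is shorter and uses fewer tools than any other that we know. It does not enlarge the regime, and its auxiliary signals belong to the family used in \cite{AV,SKC}; Remark~\ref{rem:credit} gives the exact relation.

\subsection{Notation and Organization}
Inputs, outputs and noises are vectors in $\mathbb{R}^n$, where $n$ is the block length. Logarithms are natural, $\ent(\cdot)$ is differential entropy, and $\mathbb{I}$ is the identity matrix. We write $\var(W)=\frac1n\E\|W-\E W\|^2$, which is additive over independent summands.

Section~\ref{sec:model} defines the channel, Section~\ref{sec:prelim} states the standard facts that we use, and Section~\ref{sec:existing} reviews the earlier proofs. The new proof is in Section~\ref{sec:asym}. Section~\ref{sec:eps}, which that proof does not use, treats nonvanishing error probabilities. Section~\ref{sec:concl} concludes.

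\section{Interference Channel Model}\label{sec:model}
Write $a=h_{12}$ and $b=h_{21}$ for the real cross gains, which may have either sign or be zero. The channel is
\begin{equation}\label{eq:channel}
Y_1=X_1+aX_2+Z_1,\qquad Y_2=X_2+bX_1+Z_2,
\end{equation}
where $Z_1,Z_2\sim\mathcal N(0,\mathbb I)$ are independent of the inputs. The messages $m_1,m_2$ are independent, and $m_i$ is uniform on a set of size $M_i=e^{nR_i}$. Transmitter $i$ sends a codeword $X_i(m_i)$ with $\|X_i\|^2\le nP_i$. Receiver $i$ outputs $g_i(Y_i)$ and errs with probability $\lambda_i$. The sum capacity $\Csum$ is the supremum of the sum rates achievable with $\lambda_1,\lambda_2\to0$ as $n\to\infty$. Throughout,
\[
N_1=1+a^2P_2,\qquad N_2=1+b^2P_1,\qquad C_i=\tfrac12\log\left(1+P_i/N_i\right).
\]

Neither $\lambda_i$ nor $I(X_i;Y_i)$ depends on the correlation between $Z_1$ and $Z_2$. We may therefore choose that correlation freely, a device due to Sato \cite{Sato77}.

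\section{Mathematical Preliminaries}\label{sec:prelim}
Besides the basic rules for entropy, the converse uses two textbook facts \cite{CT}.

\begin{lemma}[Fano]\label{lem:fano}
A sequence of codes with $\lambda_1,\lambda_2\to0$ satisfies
\[
n(R_1+R_2-\epsilon_n)\le I(X_1;Y_1)+I(X_2;Y_2),\qquad \epsilon_n\to0 .
\]
\end{lemma}

\begin{lemma}[Maximum Entropy]\label{lem:maxent}
If $W$ has a density on $\mathbb R^n$ and $\var(W)\le v$, then $\ent(W)\le\frac n2\log(2\pi e v)$, with equality for $W\sim\mathcal N(0,v\mathbb I)$.
\end{lemma}

Every differential entropy in Section~\ref{sec:main} is that of a finite mixture of nondegenerate Gaussian laws, and so is finite.

\section{Two User Interference Channel: Existing Bounds and Proofs}\label{sec:existing}
\subsection{Inner Bound}
With independent Gaussian random codebooks, receiver $i$ sees a point-to-point Gaussian channel with noise variance at most $N_i$. Shannon's coding theorem gives the following.

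\begin{prop}[Treating interference as noise]\label{prop:tin}
For all gains and powers, $\Csum\ge C_1+C_2$.
\end{prop}

\subsection{Outer Bound}
In \cite{AV}, a genie gives $S_1=b(X_1+\eta_1W_1)$ to receiver 1 and $S_2=a(X_2+\eta_2W_2)$ to receiver 2. Here $W_i$ is standard Gaussian and has correlation $\rho_i$ with $Z_i$. The proof has four stages.
\begin{enumerate}
\item The term $\ent(Y_i|S_i)$ is single-letterized and bounded by a conditional maximum entropy theorem, using concavity and monotonicity in the input covariance.
\item The difference $\ent(S_1)-\ent(Y_2|S_2,X_2)$ is bounded by replacing conditioned noise with an equivalent noise and applying the worst case noise lemma \cite{DC}. This requires $|b\eta_1|\le\sqrt{1-\rho_2^2}$ and its counterpart (a {\em useful} genie).
\item A criterion for Gaussian Markov chains shows that the bound equals $C_1+C_2$ if $\eta_i\rho_i=N_i$ (a {\em smart} genie).
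\item These two inequalities and two equations are solved for the four parameters.
\end{enumerate}
The proofs in \cite{SKC,MK} use the extremal inequality of Liu and Viswanath \cite{LV} at stage 2. In the proof below, stage 2 disappears, stages 1 and 3 become a single variance computation, and stage 4 becomes a one-line formula.

\section{Two User Interference Channel: Sum Capacity in Low Interference Regime}\label{sec:main}
\subsection{Symmetric Interference Channel}
The idea is easiest to see when $a=b=h$ and $P_1=P_2=P$.

\begin{theorem}[{\cite[Theorem 1]{AV}}]\label{thm:sym}
If $|h+h^3P|\le\frac12$, then $\Csum=\log\left(1+\frac{P}{1+h^2P}\right)$.
\end{theorem}

Consider the threshold case $h+h^3P=\frac12$. Give both receivers the same noise, and split it into independent halves, $Z_1=Z_2=U_1+U_2$. With $S_i=hX_i+U_i$, the channel reads
\[
Y_1=(X_1+U_1)+S_2,\qquad Y_2=(X_2+U_2)+S_1 .
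\]
If we regard $U_i$ as produced by transmitter $i$, no channel noise remains. In bounding the rate of user 1 we will pay $\ent(S_1)$ and recover $\ent(S_2)$, and for user 2 the reverse. Away from the threshold only the proportions of the split change. We therefore prove the general theorem at once; it contains Theorem~\ref{thm:sym}.

\subsection{Asymmetric Interference Channel}\label{sec:asym}
\begin{theorem}[{\cite[Theorem 2]{AV}, \cite{SKC,MK}}]\label{thm:main}
If
\begin{equation}\label{eq:cond}
|a|(1+b^2P_1)+|b|(1+a^2P_2)\le1,
\end{equation}
then
\[
\Csum=\frac12\log\left(1+\frac{P_1}{1+a^2P_2}\right)+\frac12\log\left(1+\frac{P_2}{1+b^2P_1}\right).
\]
\end{theorem}

By Proposition~\ref{prop:tin} and Lemma~\ref{lem:fano}, it suffices to show that every code satisfies
\begin{equation}\label{eq:goal}
I(X_1;Y_1)+I(X_2;Y_2)\le n(C_1+C_2).
\end{equation}

Condition \eqref{eq:cond} says that $|bN_1\pm aN_2|\le1$. So we can define two angles by
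\[
\theta_1\pm\theta_2=\arcsin(bN_1\pm aN_2)\in[-\tfrac\pi2,\tfrac\pi2].
\]
With $s_i=\sin\theta_i$ and $c_i=\cos\theta_i$, the addition formula for the sine gives
\begin{equation}\label{eq:angles}
s_1c_2=bN_1,\qquad s_2c_1=aN_2 .
\end{equation}
We have $c_1,c_2>0$ unless both arcsines have modulus $\pi/2$. That happens only if $\{|a|,|b|\}=\{0,1\}$, a case we leave to the end.

Let $G_1,G_2\sim\mathcal N(0,\mathbb I)$ be independent of each other and of the inputs. Choose the noises to be
\begin{equation}\label{eq:noise}
Z_1=s_1G_1+c_1G_2,\qquad Z_2=c_2G_1+s_2G_2 ,
\end{equation}
each of which is $\mathcal N(0,\mathbb I)$. The channel \eqref{eq:channel} takes the noiseless form
\begin{equation}\label{eq:noiseless}
\begin{aligned}
Y_1&=X_1+s_1G_1+S_2, &\qquad S_1&=bX_1+c_2G_1,\\
Y_2&=X_2+s_2G_2+S_1, &\qquad S_2&=aX_2+c_1G_2.
\end{aligned}
\end{equation}
The construction is unchanged if we swap the indices together with $a$ and $b$.

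\begin{lemma}[Entropy Exchange]\label{lem:exchange}
For every real $\mu$,
\[
I(X_1;Y_1)\le \ent(S_1)-\ent(S_2)+\ent(Y_1-\mu S_1)-\ent(c_2G_1).
\]
\end{lemma}
\begin{IEEEproof}
Since $I(X_1;Y_1)\le I(X_1;S_1,Y_1)$,
\begin{align*}
I(X_1;Y_1)&\le \ent(S_1,Y_1)-\ent(S_1,Y_1|X_1)\\
&\stackrel{(a)}{=}\ent(S_1,Y_1-\mu S_1)-\ent(c_2G_1,S_2)\\
&\stackrel{(b)}{\le}\ent(S_1)+\ent(Y_1-\mu S_1)-\ent(c_2G_1)-\ent(S_2).
\end{align*}
For (a), note that given $X_1$ the pair $(S_1,Y_1)$ is a translate of $(c_2G_1,\,S_2+s_1G_1)$, which is independent of $X_1$. Subtracting a multiple of the first member of a pair from the second preserves entropy. Step (b) uses subadditivity and the independence of $G_1$ and $S_2$.
\end{IEEEproof}

Define the positive numbers
\[
K_1=b^2P_1+c_2^2=N_2-s_2^2,\qquad K_2=a^2P_2+c_1^2=N_1-s_1^2 .
\]

\begin{lemma}[Residual Variance]\label{lem:residual}
Let $L=P_1+N_1$ and $\mu_1=bL/K_1$. Then
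\[
\var(Y_1-\mu_1S_1)\le v_1:=c_2^2\left(1+\frac{P_1}{N_1}\right)\frac{K_2}{K_1}.
\]
\end{lemma}
\begin{IEEEproof}
The four vectors $X_1,X_2,G_1,G_2$ are independent, and $bP_1+s_1c_2=bL$ by \eqref{eq:angles}. Hence
\begin{align*}
\var(Y_1-\mu S_1)&\le(1-\mu b)^2P_1+a^2P_2+(s_1-\mu c_2)^2+c_1^2\\
&=L-2\mu bL+\mu^2K_1 .
\end{align*}
At $\mu=\mu_1$ this equals $L(K_1-b^2L)/K_1$. Using \eqref{eq:angles} again,
\[
K_1-b^2L=c_2^2-b^2N_1=c_2^2\left(1-s_1^2/N_1\right)=c_2^2K_2/N_1 .
\]
\end{IEEEproof}

By Lemma~\ref{lem:maxent}, $\ent(Y_1-\mu_1S_1)-\ent(c_2G_1)\le\frac n2\log(v_1/c_2^2)$. Lemma~\ref{lem:exchange} and its counterpart for user 2 now give
\begin{align*}
I(X_1;Y_1)&\le nC_1+\ent(S_1)-\ent(S_2)+\tfrac n2\log(K_2/K_1),\\
I(X_2;Y_2)&\le nC_2+\ent(S_2)-\ent(S_1)+\tfrac n2\log(K_1/K_2).
\end{align*}
Their sum is \eqref{eq:goal}.

In the remaining case, say $b=0$ and $|a|=1$, we have $\ent(Y_2)=\ent(aX_2+Z_1)=\ent(Y_1|X_1)$. The left side of \eqref{eq:goal} is then $\ent(Y_1)-\ent(Z_2)\le\frac n2\log(1+P_1+P_2)=n(C_1+C_2)$. This proves Theorem~\ref{thm:main}.\hfill$\blacksquare$

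\begin{remark}\label{rem:credit}
For $ab\ne0$, the signal $S_1$ is a genie of the kind in Section~\ref{sec:existing}, with $\eta_1=c_2/b$ and $\rho_1=s_1$. In that language \eqref{eq:angles} is smartness, and usefulness holds with equality. Shang, Kramer and Chen \cite{SKC} also select parameters with equality, written in radicals, but substitute them into a bound derived from the extremal inequality. Angles appear in \cite{AV} in the proof that the genie constraints are feasible. Exact cancellation of interference entropies is the mechanism of \cite{EC} and \cite{ETW}, and bounding a conditional entropy by that of a linear residual is standard. Our contribution is the representation \eqref{eq:noiseless}, in which the side information of one receiver is the very signal that disturbs the other, and the direct proof that it permits.
\end{remark}

\section{Two User Interference Channel: Nonvanishing Error Probabilities}\label{sec:eps}
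In \eqref{eq:noiseless} the same two random vectors $S_1,S_2$ serve both users. Their log-densities therefore cancel for each outcome, and not only on average. This gives a stronger converse, which we have not seen stated before. Fong and Tan \cite{FT} proved a result of this kind for strong interference.

\begin{theorem}\label{thm:eps}
Assume \eqref{eq:cond} and $ab\neq0$, and fix $\epsilon\in(0,1)$. There is a constant $\kappa$, depending only on $a,b,P_1,P_2,\epsilon$, such that every code with $\lambda_1+\lambda_2\le\epsilon$ satisfies
\[
R_1+R_2\le C_1+C_2+\kappa n^{-1/3}.
\]
\end{theorem}

We replace Fano's inequality by a change of measure in the manner of Verd\'u and Han \cite{VH}. We also widen the reference Gaussian along the dominant directions of a codebook, an idea used for the multiple access channel by Tan \cite{Tan} and by Han and Yagi \cite{HY}.

\begin{IEEEproof}
Use the noise \eqref{eq:noise}. Let $\mu_2,v_2$ be the counterparts of $\mu_1,v_1$, and put $V_i=Y_i-\mu_iS_i$. Let $f_1,f_2,\phi_1,\phi_2$ be the densities of $S_1,S_2,c_2G_1,c_1G_2$. For positive densities $q_1,q_2$ on $\mathbb R^n$, define
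\[
\Lambda_1=\frac{f_1(S_1)\,q_1(V_1)}{\phi_1(c_2G_1)\,f_2(S_2)},\qquad
\Lambda_2=\frac{f_2(S_2)\,q_2(V_2)}{\phi_2(c_1G_2)\,f_1(S_1)} .
\]
The denominator of $\Lambda_1$ is the conditional density of $(S_1,Y_1)$ given $m_1$, evaluated at the observed point. Therefore
\[
\E\big[M_1\Lambda_1\mathbf 1\{g_1(Y_1)=m_1\}\big]
=\sum_m\int_{g_1(y)=m}\int f_1(s)\,q_1(y-\mu_1s)\,ds\,dy=1,
\]
and likewise for user 2. Let $t=8/(1-\epsilon)$. By Markov's inequality, both $M_1\Lambda_1\le t$ and $M_2\Lambda_2\le t$ hold with probability at least $1-\epsilon-2/t=\frac34(1-\epsilon)$. The densities $f_1,f_2$ cancel in $\Lambda_1\Lambda_2$, so on this event
\begin{equation}\label{eq:oneshot}
n(R_1+R_2)\le2\log t+J_1+J_2,
\end{equation}
where $J_1=\log[\phi_1(c_2G_1)/q_1(V_1)]$ and $J_2=\log[\phi_2(c_1G_2)/q_2(V_2)]$.

Put $\delta=n^{-1/3}$, $\Sigma=\E[X_2X_2^\top]$ and $\Gamma=\mathbb I+\delta\Sigma$. Let $q_1$ be the density of $\mathcal N(0,v_1\Gamma)$. Then
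\[
2J_1=n\log(v_1/c_2^2)+\log\det\Gamma+V_1^\top\Gamma^{-1}V_1/v_1-\|G_1\|^2,
\]
and $0\le\log\det\Gamma\le\delta nP_2$. By the proof of Lemma~\ref{lem:residual}, $V_1=\alpha X_1+aX_2+W$, where $W\sim\mathcal N(0,\beta\mathbb I)$ is independent of the inputs and $\alpha^2P_1+a^2P_2+\beta=v_1$. Since $\Gamma^{-1}\preceq\mathbb I$ and $\|X_i\|^2\le nP_i$,
\[
V_1^\top\Gamma^{-1}V_1\le nv_1+(\|W\|^2-n\beta)+2(\alpha X_1+aX_2)^\top\Gamma^{-1}W+2\alpha aX_1^\top\Gamma^{-1}X_2 .
\]
The two middle terms have second moments $O(n)$, as does $\|G_1\|^2-n$. For the last term, independence and the inequality $x/(1+\delta x)^2\le1/\delta$ for $x\ge0$ give
\[
\E\big[(X_1^\top\Gamma^{-1}X_2)^2\big]=\E\big[X_1^\top\Gamma^{-1}\Sigma\Gamma^{-1}X_1\big]\le nP_1/\delta .
\]
Thus $J_1\le\frac n2\log(v_1/c_2^2)+\xi_1$ with $\E\xi_1^2=O(n^{4/3})$, uniformly over codes. Choose $q_2$ in the same way and add the two bounds, obtaining
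\[
J_1+J_2\le n(C_1+C_2)+\xi_1+\xi_2 .
\]
By Markov's inequality there is a constant $\kappa'$ such that $\xi_1+\xi_2\le\kappa'n^{2/3}$ outside an event of probability at most $\frac14(1-\epsilon)$. Some outcome therefore satisfies both this bound and \eqref{eq:oneshot}, which proves the theorem with $\kappa=\kappa'+2\log t$.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}
Once the noise is assigned to the transmitters, the sum capacity in the low interference regime follows from Fano's inequality, subadditivity and the maximum entropy bound. The same representation handles error probabilities that do not vanish.

The equations \eqref{eq:angles} have a solution exactly when \eqref{eq:cond} holds, since $|s_1c_2|+|s_2c_1|\le1$ by the Cauchy--Schwarz inequality. The construction thus reaches the known threshold and stops there. It leaves open the question raised in \cite{AV}: {\em how far beyond this threshold, if at all, does treating interference as noise remain optimal?}

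\end{document}
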